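\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{main}{Theorem 1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{The closure of the outer space of a free product:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=G_1\ast\dots\ast G_k\ast F_N$ be a countable group. We give a short proof of Horbez's theorem that the outer space of this free product has a compact closure, whose points are the projective very small trees. The proof uses neither the Rips machine nor measured foliations on surfaces, and it does not distinguish between types of trees. Its main step is a counting argument, which shows that a resolution of a very small tree either has the same length function as that tree, or is compatible with a free splitting.
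\end{abstract}

\section*{Introduction}

Consider a countable group $G$ with a decomposition
$$G=G_1\ast\dots\ast G_k\ast F_N,$$
in which the $G_i$ are nontrivial, $F_N$ is free of rank $N$, and $N+k\ge 2$. Write $\F$ for the set of conjugacy classes of the $G_i$. Extending the work of Culler and Vogtmann \cite{CV86} on free groups, Guirardel and Levitt \cite{GL07} attached to $(G,\F)$ an \emph{outer space} $\mathbb{P}\Os(G,\F)$. Its points are the minimal \emph{Grushko trees} up to equivariant homothety. These are the simplicial metric $G$-trees with trivial edge stabilizers whose nontrivial point stabilizers are the conjugates of the $G_i$. Translation lengths realize outer space as a subset of $\mathbb{PR}^G$, and we are concerned with the closure of this subset.

An action of $G$ on an $\R$-tree in which every $G_i$ fixes a point is \emph{very small} if no tripod has a nontrivial stabilizer, and if each nontrivial arc stabilizer is cyclic, root-closed, and not conjugate into any $G_i$. Our purpose is to give a new proof of the following result \cite[Theorem 1]{Hor17}.

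\begin{main}[Horbez]
The closure of $\mathbb{P}\Os(G,\F)$ in $\mathbb{PR}^G$ is compact. Its points are exactly the projective length functions of the nontrivial, minimal, very small $(G,\F)$-trees.
\end{main}

For free groups, Cohen and Lustig \cite{CL95} showed that all trees in the closure are very small, and proved the converse for simplicial trees. Bestvina and Feighn \cite{BF94} addressed the converse in general. Horbez observed that their argument appears to miss trees which have both a nonorientable surface component and a nontrivial arc stabilizer, and he gave a complete proof, valid for free products.

The hard part is to approximate a very small tree by Grushko trees. In \cite{Hor17} the tree is first approximated by geometric ones. These are cut into components by Imanishi's theorem, and the components are classified by the Rips machine \cite{GLP94,Gui08}. Exotic components are handled by Guirardel's pruning and narrowing \cite{Gui98}. Surface components are handled either by narrowing from a boundary curve, or by an unfolding lemma for cyclic splittings, which produces a free splitting. An induction on $N+k$ then concludes, after a case-by-case study of how the vertex trees of this splitting are attached to each other.

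We keep two ingredients of this scheme. One is the induction over free splittings. The other is the resolution $T_K$ of a tree $T$ by a finite subtree $K$, which goes back to Rips and was developed by Gaboriau and Levitt \cite{GL95} and Levitt and Paulin \cite{LP97}. The remaining steps are replaced by two observations.

The first is that if $T_K$ and $T$ have different length functions, then $T_K$ is compatible with a free splitting (Proposition \ref{dichotomy}). So we let $K$ grow continuously from a point, and stop at the first time, possibly infinite, at which the two length functions agree. All earlier resolutions lie in the closure of outer space by induction, and therefore so does $T$. Related statements are known from the structure theory of very small trees, see for instance the proof of \cite[Lemma 5.8]{Hor17}. Here we obtain the dichotomy directly, from the polynomial growth of finitely generated groups of isometries of $\R$. Our count is modelled on Burton and Keane's proof that the infinite percolation cluster is unique \cite{BK89}. The principle that amenability limits the number of ends of a typical leaf is classical: see Adams \cite{Ada90}, and, for the ends of orbits of systems of isometries, Gaboriau \cite{Gab96}.

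The second observation is that in an ultralimit of Grushko trees, an elliptic element that is not conjugate into any $G_i$ fixes an entire line. The arcs with nontrivial stabilizer that are needed to reassemble the vertex trees are therefore already present in the ultralimit (Lemma \ref{marked}). This is an ultralimit form of the twisting argument of Cohen and Lustig, as reinterpreted in \cite[Lemma 5.6]{Hor17}, and it removes the case analysis.

We use no result of \cite{Hor17}. We rely only on Bass--Serre theory, on basic properties of ultralimits, and on the foundational facts about $\R$-trees recalled in Section \ref{sec-background}. The computation of the dimension of the closure in \cite{Hor17} is a separate result, which we neither use nor reprove.

\medskip
Section \ref{sec-background} fixes the notation. In Section \ref{sec-limits} we show that the closure of outer space is compact and consists of very small trees. Section \ref{sec-resolutions} constructs the resolutions and proves the dichotomy, and Section \ref{sec-closure} carries out the induction.

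\section{Background}\label{sec-background}

\subsection{Free products and Grushko trees}\label{sec-free}

For the sake of the induction, we now allow all values $N,k\ge 0$. The number $N+k$ is the \emph{Kurosh rank}. A nontrivial element of $G$ is \emph{peripheral} if it is conjugate into some $G_i$, and \emph{nonperipheral} otherwise.

We require Grushko trees to have finitely many orbits of edges, but not to be minimal. All points with nontrivial stabilizer count as vertices. Passing to a minimal subtree does not change the length function, so the set $\Os\subseteq\R^G$ of length functions of Grushko trees is the usual unprojectivized outer space. Its closure in $\R^G$ is denoted by $\Ob$.

A nonperipheral element $g$ is hyperbolic in any Grushko tree, and its centralizer $Z(g)$ acts freely by translations on its axis. Hence $Z(g)$ is infinite cyclic. Every nontrivial $h\in Z(g)$ is nonperipheral and satisfies $Z(h)=Z(g)$. In particular $Z(g)$ is root-closed.

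Suppose that $G$ acts on a simplicial tree with finite quotient, trivial edge stabilizers and no global fixed point, and that each $G_i$ fixes a vertex. By Bass--Serre theory and Kurosh's theorem \cite{Ser80}, every vertex stabilizer $H$ is a free product of a finitely generated free group and of representatives of the $H$-conjugacy classes of those conjugates of the $G_i$ that lie in $H$. We always equip $H$ with this decomposition. The Kurosh ranks of the vertex groups and the first Betti number of the quotient graph add up to $N+k$, so $H$ has smaller Kurosh rank than $G$.

\subsection{Very small trees}

All actions on $\R$-trees are isometric. An \emph{arc} is a nondegenerate segment, and stabilizers of arcs and tripods are pointwise stabilizers. A \emph{finite subtree} is the convex hull of a nonempty finite set. A \emph{direction} at a point $x$ of a tree $T$ is a component of $T\smallsetminus\{x\}$. An element that fixes $x$ and preserves a direction at $x$ fixes an arc issuing from $x$ in this direction.

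We write $\ell_T(g)$ for the translation length of $g$. We write $C_T(g)$ for its axis if $g$ is hyperbolic, and for its fixed set $\Fix_T(g)$ if $g$ is elliptic. The following facts are standard \cite[Section 1]{CM87}. For all $x\in T$,
\begin{equation}\label{eq-length}
d(x,gx)=\ell_T(g)+2d(x,C_T(g)),\qquad \ell_T(g)=\max\{0,\ d(x,g^2x)-d(x,gx)\}.
\end{equation}
If $C_T(g)$ and $C_T(h)$ are disjoint, then $\ell_T(gh)=\ell_T(g)+\ell_T(h)+2d(C_T(g),C_T(h))$. Finitely many closed subtrees that meet pairwise have a common point.

\begin{theo}[Culler--Morgan {\cite[Proposition 3.1, Theorem 3.7]{CM87}}]\label{CM}
A $G$-tree with nonzero length function has a unique minimal invariant subtree, namely the union of the axes. Two minimal $G$-trees with the same nonzero length function are equivariantly isometric, provided that each of them either is a line or has no end fixed by $G$.
\end{theo}

A \emph{$(G,\F)$-tree} is an $\R$-tree, not necessarily minimal, with an action of $G$ in which each $G_i$ fixes a point. By Section \ref{sec-free}, it is very small if and only if its tripod stabilizers are trivial and the following holds.
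\begin{itemize}
\item[(A)] If $g\neq 1$ fixes an arc, then $g$ is nonperipheral and the stabilizer of this arc is $Z(g)$.
\end{itemize}
An element that fixes two points fixes the segment between them, so (A) has two consequences.
\begin{itemize}
\item[(B)] The fixed point of $G_i$ is the only fixed point of each nontrivial element of $G_i$, and $G_i$ freely permutes the directions at this point.
\item[(C)] If $g$ is nonperipheral, all nontrivial elements of $Z(g)$ have the same fixed set.
\end{itemize}

Let $X\subseteq G$ consist of the identity, a basis of $F_N$, and one nontrivial element from each $G_i$. For $\ell\in\R^G$, put $M(\ell):=\max_{s,t\in X}\ell(st)$. Let $|g|$ be the word length of $g$ for the generating set $X\cup G_1\cup\dots\cup G_k$.

\begin{lemma}\label{basepoint}
Every very small tree $T$ contains a point $x$ such that $d(x,gx)\le 2M(\ell_T)|g|$ for all $g\in G$.
\end{lemma}

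\begin{proof}
Let $M:=M(\ell_T)$. The sets $C_T(s)$ with $s\in X$ are pairwise at distance at most $M/2$, so their closed $M/2$-neighborhoods have a common point $x$. By \eqref{eq-length}, every $s\in X$ moves $x$ by at most $2M$. By (B), so does every element of every $G_i$. The triangle inequality concludes.
\end{proof}

\begin{lemma}\label{rigidity}
Two very small trees with the same length function contain equivariantly isometric nonempty invariant subtrees.
\end{lemma}

\begin{proof}
If the length function vanishes, both trees have a global fixed point by Lemma~\ref{basepoint}. Otherwise, by Theorem \ref{CM}, it suffices to show that a minimal very small tree $T$ with an axis and a fixed end is a line. If $G$ is abelian, the axis is invariant. If not, let $c$ be a nontrivial commutator. Every conjugate of $c$ fixes a ray going to the fixed end, so it has the same fixed set as $c$ by (A) and (C). Thus $\Fix_T(c)$ is invariant, hence equal to $T$, and $T$ contains no tripod.
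\end{proof}

\section{Limits of Grushko trees}\label{sec-limits}

This section proves the easier half of Theorem 1, which for free groups is due to Culler and Morgan \cite{CM87} and Cohen and Lustig \cite{CL95}.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. Let $(S_n,x_n)$ be pointed Grushko trees such that the sequence $d(x_n,gx_n)$ is bounded for each $g\in G$. Their ultralimit $L$ is a complete $\R$-tree with an action of $G$ (see \cite[Chapter I.5]{BH99} for ultralimits). We call $L$ a \emph{limit tree}. By \eqref{eq-length}, we have $\ell_L=\lim_\omega\ell_{S_n}$. Grushko trees are very small, so Lemma \ref{basepoint} provides suitable basepoints whenever the sequence $\ell_{S_n}$ converges. Therefore $\Ob$ is exactly the set of length functions of limit trees.

\begin{prop}\label{limit}
Every limit tree $L$ is very small. If a nonperipheral element is elliptic in $L$, then its fixed set is a line.
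\end{prop}

\begin{proof}
Let $g\neq 1$ be such that $\ell_L(g)=0$. By \eqref{eq-length}, the set $\Fix_L(g)$ is the ultralimit of the sets $C_{S_n}(g)$. If $g$ lies in a conjugate of some $G_i$, this is a single point, fixed by the whole conjugate. If $g$ is nonperipheral, it is a line, fixed by the whole of $Z(g)$. In particular, tripod stabilizers are trivial.

To prove (A), it remains to check that nontrivial elements $g,h$ which fix a common arc $J$ commute. For $\omega$-almost every $n$, their axes in $S_n$ share a segment at least half as long as $J$, while their translation lengths tend to $0$ along $\omega$. So their commutator fixes an arc of $S_n$ for some $n$, and it is trivial.
\end{proof}

\begin{cor}\label{compact}
If $N+k\ge 2$, the closure of $\mathbb{P}\Os(G,\F)$ in $\mathbb{PR}^G$ is compact, and equal to the projectivization of $\Ob\smallsetminus\{0\}$.
\end{cor}

\begin{proof}
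By Lemma \ref{basepoint}, every $\ell\in\Ob$ satisfies $0\le\ell(g)\le 2M(\ell)|g|$. Hence the set $\{\ell\in\Ob\mid M(\ell)=1\}$ is compact, and it has the same projectivization as $\Ob\smallsetminus\{0\}$. This projectivization is thus compact, hence closed, and $\mathbb{P}\Os(G,\F)$ is dense in it.
\end{proof}

\section{Resolutions of very small trees}\label{sec-resolutions}

Throughout this section, $T$ is a very small $(G,\F)$-tree with $\ell_T\neq 0$. We fix a Grushko tree $S$, viewed as a combinatorial tree, and representatives $e_1,\dots,e_r$ of its orbits of edges.

\subsection{The trees $T_K$}

The following is a variant of the construction in \cite[Section I]{GL95} and \cite[Section 3]{Hor17}. We glue whole copies of $T$, so that no condition on $K$ is needed.

Let $K\subseteq T$ be a finite subtree, possibly a point. Every edge $e$ of $S$ is uniquely of the form $ge_i$, and we set $K_e:=gK$. Take a copy $T\times\{v\}$ of $T$ for each vertex $v$ of $S$. For each edge $e$, glue the two copies at the ends of $e$ by the identity of $K_e$. Gluing two $\R$-trees along a nonempty closed subtree gives an $\R$-tree, and our gluings follow the pattern of the tree $S$. The result is therefore an $\R$-tree $T_K$, in which each copy embeds isometrically, and on which $G$ acts diagonally.

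Write $[y,v]$ for the image of $(y,v)$ in $T_K$. If $f_1,\dots,f_m$ is the edge path from $v$ to $w$ in $S$, then every path from $[y,v]$ to $[z,w]$ crosses the corresponding gluing loci in order, so
\begin{equation}\label{eq-distance}
d([y,v],[z,w])=\min\Big\{\sum_{j=0}^{m}d(y_j,y_{j+1})\ \Big|\ y_0=y,\ y_{m+1}=z,\ y_j\in K_{f_j}\text{ for }1\le j\le m\Big\}.
\end{equation}
In particular, every segment of $T_K$ is a finite concatenation of segments that each lie in one copy of $T$. The projection $\pi:T_K\to T$, $[y,v]\mapsto y$, is equivariant and $1$-Lipschitz, so $\ell_{T_K}\ge\ell_T$.

For $y\in T$, let $S_y$ be the subforest of $S$ made of all the vertices, and of the edges $e$ such that $y\in K_e$. We call its components the \emph{leaves over $y$}. Then $S_{gy}=gS_y$, and $[y,v]=[y,w]$ if and only if $v$ and $w$ lie in the same leaf over $y$.

\begin{lemma}\label{resolution-small}
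The tree $T_K$ is a very small $(G,\F)$-tree.
\end{lemma}

\begin{proof}
Each $G_i$ fixes a point of $T$ and a vertex of $S$, hence a point of $T_K$. An element $g\neq 1$ fixes $[y,v]$ if and only if $gy=y$ and the leaf of $v$ over $y$ is $g$-invariant. Given $gy=y$, the last condition means that this leaf contains $C_S(g)$. This description shows that the fixed set of $g$ lies in a single copy of $T$, so $\pi$ embeds it isometrically in $\Fix_T(g)$. Hence $g$ fixes no tripod. If $g$ fixes an arc $J$, it also fixes the arc $\pi(J)$, so $g$ is nonperipheral and $\Stab(J)\subseteq Z(g)$. Equality holds, because all nontrivial elements of $Z(g)$ have the same fixed set in $T$ and the same axis in $S$.
\end{proof}

\begin{lemma}\label{path}
There are finite subtrees $K(t)\subseteq T$, for $t\in[0,\infty)$, such that $K(0)$ is a point, and such that $\ell_{T_{K(t)}}$ is continuous in $t$ and tends to $\ell_T$ as $t\to\infty$.
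\end{lemma}

\begin{proof}
Pick $x\in T$ and a vertex $v$ of $S$, and enumerate the orbit $Gx$. Starting from $\{x\}$, grow the segments from $x$ to the points of $Gx$ one after the other, continuously for the Hausdorff distance. By \eqref{eq-distance}, the distance from $[x,v]$ to $g[x,v]$ in $T_{K(t)}$ is continuous in $t$. It equals $d(x,gx)$ as soon as $x\in K(t)_e$ for all edges $e$ between $v$ and $gv$, which holds for large $t$. We conclude by \eqref{eq-length}.
\end{proof}

\subsection{Inexact resolutions split}

\begin{de}
A point of a $G$-tree is a \emph{splitting point} if it lies on the axis of a hyperbolic element, its stabilizer is trivial, and its orbit meets every segment in a finite set.
\end{de}

Cutting along the orbit of such a point gives a free splitting of $G$, as we will see in Lemma \ref{gluing}.

\begin{prop}\label{dichotomy}
If $K$ is a point, or if $\ell_{T_K}\neq\ell_T$, then $T_K$ has a splitting point.
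\end{prop}

The proof rests on two lemmas. The first one supplies F\o lner sets. The second one uses them to show that $\pi$ cannot fold two arcs made of infinite leaves.

\begin{lemma}\label{folner}
Let $D\subseteq T$ be a finite subtree containing an arc $I$. Let $A\subseteq G$ be finite, let $E\subseteq T$ be countable, and let $\lambda>0$. Then there exist a point $y\in T\smallsetminus E$ and a finite set $B\subseteq\{g\in G\mid y\in gD\}$ such that the sets
$$B_I:=\{g\in B\mid y\in gI\}\qquad\text{and}\qquad\partial B:=\{h\in BA\smallsetminus B\mid y\in hD\}$$
satisfy $\#B_I>\lambda\,\#\partial B$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that it is $G$-invariant and contains the vertices (extreme points and branch points) of $D$ and of all the nonempty finite trees $D\cap\Fix_T(g)$. An element that fixes a point $y\in D\smallsetminus E$ then fixes a neighborhood of $y$ in $D$. By (A), the stabilizer of such a point is trivial or infinite cyclic.

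Remove the vertices of $D$, and identify its open edges isometrically with disjoint intervals of $\R$. For $a\in A$ and open edges $J,J'$, the map $z\mapsto a^{-1}z$ from $J\cap aJ'$ to $J'$ extends to an isometry of $\R$. Choose such an extension for each triple $(a,J,J')$. These form a finite set $\Sigma$, and the group $\Gamma$ that they generate is virtually abelian, so it has polynomial growth. Some ball $\Phi\subseteq\Gamma$ therefore satisfies
$$\#\Phi\cdot\operatorname{length}(I)>\lambda\,\#(\Sigma\Phi\smallsetminus\Phi)\cdot\operatorname{length}(D).$$
The two sides are the integrals, over $t\in\R$, of the two sides of the inequality
$$\#\{\gamma\in\Phi\mid\gamma t\in I\}>\lambda\,\#\{\gamma\in\Sigma\Phi\smallsetminus\Phi\mid\gamma t\in D\},$$
which must then hold for uncountably many $t$. Choose such a $t$ with trivial stabilizer in $\Gamma$, and whose $\Gamma$-orbit avoids $E\cap D$. Let $Q:=\Phi t\cap D$, viewed as a finite subset of $D\smallsetminus E$. Every point of $A^{-1}Q\cap D$ lies outside $E$, hence in an open edge, hence in $\Sigma\Phi t$. So
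\begin{equation}\label{eq-Q}
\#(Q\cap I)>\lambda\,\#Q',\qquad\text{where }Q':=(A^{-1}Q\cap D)\smallsetminus Q.
\end{equation}
Both sides of \eqref{eq-Q} are sums over the $G$-orbits that meet $Q$. We may thus assume that $Q$ lies in a single orbit $Gy$, with $y\in Q$.

Choose $B_0\subseteq G$ so that $g\mapsto g^{-1}y$ maps $B_0$ bijectively onto $Q$. If $\Stab(y)$ is trivial, take $B:=B_0$. If $\Stab(y)=\langle c\rangle$ is infinite cyclic, take $B:=cB_0\cup\dots\cup c^nB_0$, so that $\#B_I=n\,\#(Q\cap I)$. The fibers of $g\mapsto g^{-1}y$ are cosets $\langle c\rangle g$. The set $BA$ meets each of them in a union of sets $\{c^{j+1}g,\dots,c^{j+n}g\}$, where $j$ ranges over a finite set independent of $n$. So $\partial B$ has $O(1)$ elements over each point of $Q$, at most $n+O(1)$ over each point of $Q'$, and no others. By \eqref{eq-Q}, the set $B$ works for large $n$.
\end{proof}

\begin{lemma}\label{two-leaves}
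Let $I\subseteq T$ be an arc, and let $u,w$ be vertices of $S$. There are uncountably many $y\in I$ such that the leaves of $u$ and $w$ over $y$ are equal, or one of them is finite.
\end{lemma}

\begin{proof}
Suppose that these two leaves are distinct and infinite for all $y\in I$ outside a countable $G$-invariant set $E$. Let $P$ be the path from $u$ to $w$ in $S$, and let $m$ be its number of edges. Let $D$ be a finite subtree containing $K\cup I$. We add to $E$ every point that is the entire intersection of two translates of $D$. Let $W$ be the finite set made of $u$, $w$ and the ends of $e_1,\dots,e_r$, and put
$$A:=\{a\in G\mid aW\cap W\neq\emptyset\text{ and }aD\cap D\text{ contains an arc}\}.$$
This set is finite. Indeed, the first condition confines $a$ to finitely many cosets $a_0G_v$ of vertex stabilizers of $S$. If $G_v$ is nontrivial, it freely permutes the directions at its fixed point in $T$, by (B). Each of $D$ and $a_0^{-1}D$ meets only finitely many of these directions, so only finitely many elements of $a_0G_v$ satisfy the second condition.

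Let $y$ and $B$ be given by Lemma \ref{folner} for $\lambda:=m^2r$. For $g\in B_I$ we have $g^{-1}y\in I\smallsetminus E$, so $gu$ and $gw$ lie in distinct infinite leaves over $y$. Let $\mathcal{L}$ be the finite set of all the leaves obtained in this way. We will show that
$$\#B_I\le m^2\,\#\mathcal{L}\qquad\text{and}\qquad\#\mathcal{L}\le r\,\#\partial B,$$
which contradicts $\#B_I>m^2r\,\#\partial B$.

For the first inequality, start from the forest $S_y$ and go through the elements $g\in B_I$. Add the path $gP$ to the forest unless $gu$ and $gw$ are already connected. Each addition lowers the number of components that contain a member of $\mathcal{L}$, so at most $m\,\#\mathcal{L}$ new edges are added in all. Since $S$ is a tree, the final forest contains $gP$ for every $g\in B_I$. None of these paths lies in $S_y$, so each contains a new edge. As $G$ acts freely on edges, a given edge lies in $gP$ for at most $m$ elements $g$. The inequality follows.

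For the second inequality, let $\Lambda\in\mathcal{L}$. This leaf meets the finite set $BW$ and is infinite. So it has an edge $he_i$ with one end in $gW$ for some $g\in B$, and the other end outside $BW$. Both ends lie in $hW$, so $h\notin B$ and $gW\cap hW\neq\emptyset$. Moreover $y$ lies in $gD$ and in $hK\subseteq hD$. As $y\notin E$, the intersection $gD\cap hD$ contains an arc. Hence $g^{-1}h\in A$, and $h\in\partial B$. Thus every leaf in $\mathcal{L}$ contains one of the $r\,\#\partial B$ edges $he_i$ with $h\in\partial B$, and distinct leaves are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
We first claim that for uncountably many $y\in T$, there is a vertex $v$ such that $[y,v]$ lies on an axis in $T_K$ and the leaf of $v$ over $y$ is finite.

If $K$ is a point, this is clear: $T_K$ has an axis because $\ell_{T_K}\ge\ell_T$, and $S_y$ has no edges for all but countably many $y$. Otherwise, choose $g$ with $\ell_{T_K}(g)>\ell_T(g)$. Then $\pi$ is not isometric on the axis of $g$. This axis is a locally finite concatenation of arcs that each lie in a copy of $T$, so $\pi$ folds two consecutive ones. We get an arc $I\subseteq T$ and vertices $u,w$ such that $I\times\{u\}$ and $I\times\{w\}$ are disjoint subarcs of the axis. Over every point of $I$, the leaves of $u$ and $w$ are then distinct, and the claim follows from Lemma \ref{two-leaves}.

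By (B), we can choose such a point $y$ that is fixed by no peripheral element. Let $p:=[y,v]$, and let $\Lambda$ be the finite leaf of $v$ over $y$. An element that fixes $p$ fixes $y$ and preserves $\Lambda$. It is thus elliptic in $S$ but not peripheral, so it is trivial.

Finally, a translate $gp$ lies in the copy $T\times\{v'\}$ only if $g^{-1}v'\in\Lambda$. This confines $g$ to finitely many cosets $G_{v'}g_j$, so $Gp$ meets this copy in finitely many $G_{v'}$-orbits. Each of these orbits lies at constant distance from a fixed point of $G_{v'}$, hence meets any segment in at most two points. Therefore $Gp$ meets every segment of $T_K$ in a finite set.
\end{proof}

\section{Approximating very small trees by Grushko trees}\label{sec-closure}

We now turn to the remaining inclusion in Theorem 1.

\begin{theo}\label{approx}
The length function of every very small $(G,\F)$-tree belongs to $\Ob$.
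\end{theo}

\subsection{Reduction lemmas}

To reassemble a tree from its pieces, we need to approximate each piece together with its attaching points, which may lie outside its minimal subtree. The next lemma allows this. By an \emph{embedding} we mean an equivariant isometric embedding.

\begin{lemma}\label{marked}
Let $Y$ be a very small $(G,\F)$-tree with $\ell_Y\in\Ob$. Then every finite subset of $Y$ is contained in an invariant subtree that embeds in a limit tree.
\end{lemma}

\begin{proof}
By Proposition \ref{limit} and Lemma \ref{rigidity}, some nonempty invariant subtree of $Y$ embeds in a limit tree. Limit trees are complete, so such an embedding extends to the closure of the subtree, onto which any point of $Y$ can be projected. Adding the given points one at a time, we are reduced to the following claim.

\emph{If an invariant subtree $Y_0\subseteq Y$ embeds in a limit tree $L=\lim_\omega(S_n,x_n)$, and if the arc $[a,q]\subseteq Y$ meets $Y_0$ only at $a$, then $Y_0\cup G[a,q]$ embeds in a limit tree.}

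We view $Y_0$ as a subtree of both $Y$ and $L$. Let $H\subseteq\Stab(a)$ be the stabilizer of the direction at $a$ that contains $q$.

Assume first that $H$ is trivial. Then $Y_0\cup G[a,q]$ is obtained from $Y_0$ by attaching a separate arc at $ga$ for each $g\in G$. Represent $a$ by a sequence $a_n\in S_n$, and attach to $S_n$ a new edge of length $d(a,q)$ at $ga_n$ for each $g\in G$. We get Grushko trees whose ultralimit contains $Y_0\cup G[a,q]$.

Assume now that $H$ contains an element $c\neq 1$. Every element of $H$ fixes an initial subarc of $[a,q]$. By (A) and (C), we have $H=Z(c)$, and the fixed sets of all nontrivial elements of $H$ meet $[a,q]$ in the same arc $[a,b]$. The tree $Y_1:=Y_0\cup G[a,b]$ is obtained from $Y_0$ by attaching a separate arc at $ga$ for each coset $gH$.

By Proposition \ref{limit}, the set $\Fix_L(c)$ is a line through $a$. One of its two rays from $a$ meets $Y_0$ only at $a$, since otherwise $c$ would fix a tripod of $Y$ containing $[a,b]$. Let $[a,b']$ be the initial subarc of this ray of length $d(a,b)$. As $L$ satisfies (A), the group $H=Z(c)$ fixes $[a,b']$, and it is the full stabilizer of the direction of $[a,b']$ at $a$. So $Y_0\cup G[a,b']$ is also obtained from $Y_0$ by attaching a separate arc at $ga$ for each coset $gH$. Sending $g[a,b]$ to $g[a,b']$ therefore embeds $Y_1$ in $L$.

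If $b=q$, we are done. Otherwise $[b,q]$ meets $Y_1$ only at $b$. An element that stabilizes the direction of $[b,q]$ at $b$ fixes the projection $a$ of $b$ to $Y_0$, so it lies in $H$. It also fixes points of $[a,q]$ beyond $b$, so it is trivial. The first case, applied to $Y_1$ and $[b,q]$, finishes the proof.
\end{proof}

The following gluing step is in the spirit of Guirardel's reduction lemma \cite[Section 4]{Gui98}.

\begin{lemma}\label{gluing}
Assume that Theorem \ref{approx} holds in Kurosh rank less than $N+k$. If a very small $(G,\F)$-tree $T$ has a splitting point $p$, then $\ell_T\in\Ob$.
\end{lemma}

\begin{proof}
Call the closure of a component of $T\smallsetminus Gp$ a \emph{piece}. Let $R$ be the bipartite graph whose vertices are the pieces and the points of $Gp$, with an edge from $q$ to $Y$ whenever $q\in Y$. It is connected, because $Gp$ meets segments in finite sets. It is a tree, because distinct pieces containing $q$ lie in distinct directions at $q$.

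Edge stabilizers of $R$ are trivial. The fixed point of $G_i$ is not in $Gp$, so $G_i$ preserves a piece. No piece is $G$-invariant, since it would contain an axis through $p$, and hence meet two directions at $p$. So $G$ fixes no vertex of $R$. Take a finite subtree of $R$ containing $Xp$ and the vertices fixed by $G_1,\dots,G_k$. Its translates form an invariant subtree $R_0\supseteq Gp$ with finite quotient.

Let $Y$ be a piece in $R_0$, with stabilizer $H$. By Section \ref{sec-free}, the group $H$ has Kurosh rank less than $N+k$. It acts freely on $Y\cap Gp$, with finitely many orbits. The $H$-tree $Y$ is very small: a conjugate of $G_i$ contained in $H$ fixes the projection to $Y$ of its fixed point, and the conditions on arcs and tripods are inherited. Our assumption and Lemma \ref{marked} give an embedding of the $H$-set $Y\cap Gp$ in an ultralimit of Grushko $H$-trees $Y_n$. Choosing sequences that represent one point in each $H$-orbit, we get $H$-equivariant maps $\phi^Y_n:Y\cap Gp\to Y_n$ with
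$$\lim\nolimits_\omega d(\phi^Y_n(q),\phi^Y_n(q'))=d(q,q')\qquad\text{for all }q,q'\in Y\cap Gp.$$
We make these choices for one piece in each orbit, and extend them equivariantly.

In $R_0$, replace each vertex $Y$ by the tree $Y_n$, and each edge from $q$ to $Y$ by an edge of length $1/n$ from $q$ to $\phi^Y_n(q)$. The result is a Grushko $G$-tree $T_n$. Given $g\in G$, let $p=q_0,\dots,q_m=gp$ be the successive points of $Gp$ on the segment $[p,gp]$ of $T$, and let $Y^j$ be the piece containing $[q_{j-1},q_j]$. Then
$$d_{T_n}(p,gp)=\sum_{j=1}^m\Big(d\big(\phi_n^{Y^j}(q_{j-1}),\phi_n^{Y^j}(q_j)\big)+\frac{2}{n}\Big),$$
which tends to $d_T(p,gp)$ along $\omega$. By \eqref{eq-length}, we get $\ell_T=\lim_\omega\ell_{T_n}\in\Ob$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We use induction on $N+k$. Let $T$ be very small. If $\ell_T=0$, as is the case when $N+k=0$, it suffices to scale down any Grushko tree. Otherwise, take the subtrees $K(t)$ of Lemma \ref{path}, and put $\ell_t:=\ell_{T_{K(t)}}$ and $\ell_\infty:=\ell_T$. The path $t\mapsto\ell_t$ is continuous on $[0,\infty]$, so there is a least $\tau\in[0,\infty]$ with $\ell_\tau=\ell_T$.

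For $t=0$, and for every $t<\tau$, the tree $T_{K(t)}$ is very small by Lemma \ref{resolution-small}, and it has a splitting point by Proposition \ref{dichotomy}. By Lemma \ref{gluing}, we have $\ell_t\in\Ob$ for all these $t$. As $\Ob$ is closed, it contains $\ell_\tau=\ell_T$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition \ref{limit} and Theorem \ref{approx}, the set $\Ob$ consists exactly of the length functions of very small trees. If such a function is nonzero, it is also the length function of the minimal subtree, which is very small. Conversely, a nontrivial minimal very small tree has a nonzero length function by Lemma \ref{basepoint}. The theorem now follows from Corollary \ref{compact}.
\end{proof}

\end{document}
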